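\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\em #1.}}
\newcommand{\QED}{{\em Q.E.D.}\medskip}
\def\G{{\cal G}}\def\M{{\cal M}}\def\cP{{\cal P}}\def\D{{\cal D}}
\def\A{{\cal A}}\def\B{{\cal B}}\def\K{{\cal K}}\def\cL{{\cal L}}\def\cR{{\cal R}}
\def\bR{{\mathbf R}}\def\bbR{{\mathbb R}}\def\bbC{{\mathbb C}}\def\bbZ{{\mathbb Z}}
\def\mi{{\mathrm i}}\def\ad{{\mathrm{ad}}}\def\Ad{{\mathrm{Ad}}}
\def\End{{\mathrm{End}}}\def\Diff{{\mathrm{Diff}}}\def\sign{{\mathrm{sign}}}
\def\ve{\varepsilon}\def\half{{\textstyle\frac12}}\def\hb{[[\hbar]]}

\begin{document}

\begin{center}
{\Large\bf Deformation quantization of the chiral WZNW phase space}
\end{center}
\begin{center}
Claude\\
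Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct star products on the infinite dimensional phase space of quasiperiodic
chiral WZNW fields, for an arbitrary self-dual Lie algebra. They are defined on an
explicit Poisson algebra that contains the smeared fields, the functions of the
monodromy and all local functionals of polynomial type. On an interval the product
is a non-Abelian Wick formula with hyperlogarithms as kernels, and these local
products are glued around the circle. The current algebra with its level shift, the
quantum exchange relations and the operator Knizhnik-Zamolodchikov equation are
derived from the product. The construction covers the constant exchange $r$-matrices
with unrestricted monodromy and, on the natural domains of the logarithm, the
Poisson-Lie exchange $r$-matrices of Balog, Feh\'er and Palla and all real symplectic
ones. The Poisson-Lie symmetry becomes a quantum group symmetry, generated by a
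deformation of the momentum map $M^{2\nu}$ of Feh\'er and Marshall.
\end{abstract}

\section{Introduction with a summary of the classical theory}

The chiral fields of the Wess-Zumino-Novikov-Witten (WZNW) model \cite{Wi} have
quadratic Poisson brackets \cite{Fad,AS,BDF,FG}, which are regarded as the classical
origin of the quantum group structure of the model. In the canonical approach, surveyed
in \cite{FHT}, the quantum theory is reached by prescribing exchange relations with the
correct classical limit and then representing them. This leaves open whether the algebra
of observables itself, composite fields included, can be deformed. Feh\'er and Marshall
\cite{FM} raised two problems in this connection. One is to specify a Poisson algebra of
functions on the chiral phase space. The other is to find its deformation quantization.
We solve the first problem for every exchange $r$-matrix, and the second for three
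families that include all the Poisson-Lie cases of \cite{FM}.

We begin by fixing the classical setting, which is that of \cite{BFP}. Let $G$ be a
connected real Lie group with a faithful finite dimensional representation, whose Lie
algebra $\G$ has a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$.
With dual bases $T_a$, $T^a$ and summation over repeated indices, put
\be
t=T_a\otimes T^a,\qquad C=T_aT^a,\qquad h=\half\,\ad_{T_a}\ad_{T^a}\in\End(\G).
\ee
For simple $\G$ and the usual normalization, $h$ is the dual Coxeter number. An operator
$Y\in\End(\G)$ is identified with the tensor $YT_a\otimes T^a$. A {\em module} is a finite
dimensional complex representation of $G$. Functions, tensors and the enveloping algebra
$U(\G)$ are complexified.

Let $M:U\to G$ be a local diffeomorphism. In the applications $U$ is either open in $G$,
or open in $\G$ with $M=e^m$. The chiral phase space is
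\be
\M_U=\{(\eta,n)\in C^\infty(\bbR,G)\times U\,\vert\,\eta(x+2\pi)=\eta(x)M(n)\}.
\ee
A smooth map $r:U\to\G\wedge\G$ defines, with $r^\pm=r\pm\half t$, the brackets
\begin{align}
\{\eta_1(x),\eta_2(y)\}&=\eta_1(x)\eta_2(y)\bigl(\half t\,\sign(y-x)+r\bigr),
\qquad |x-y|<2\pi,\label{pb1}\\
\{\eta_1(x),M_2\}&=\eta_1(x)(M_2r^+-r^-M_2),\label{pb2}\\
\{M_1,M_2\}&=M_1M_2r+rM_1M_2-M_1r^-M_2-M_2r^+M_1.\label{pb3}
\end{align}
They are compatible with the quasiperiodicity of $\eta$. One calls $r$ an {\em exchange
$r$-matrix} if they satisfy the Jacobi identity for fields at distinct points, which
amounts to the dynamical Yang-Baxter equation on $G$ found in \cite{BFP}.

Writing $g$ for $\eta$ and dropping the sign term gives a bivector $\pi_r$ on
$G\times U$. Its Jacobiator is the same for all exchange $r$-matrices, since it only has to
cancel the contribution of the sign term. Let $\cL_\xi$ and $\varrho_\xi$ be the
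derivatives along the left action $\eta\mapsto e^{s\xi}\eta$ and the right action
$(\eta,M)\mapsto(\eta e^{s\xi},e^{-s\xi}Me^{s\xi})$, on $\M_U$ as well as on $G\times U$.
On $\M_U$, the element $\xi$ in $\cL_\xi$ may be a smooth $2\pi$-periodic loop. For
$s:U\to\G\wedge\G$ we have
\be
\pi_{r+s}=\pi_r+s(\varrho,\varrho).\label{shift}
\ee

For $\nu\in\bbC$ define
\begin{gather}
U_\nu=\{m\in\G\,\vert\,|\mathrm{Im}\,z|<2\pi,\ |\mathrm{Im}\,2\nu z|<2\pi
\hbox{ for all eigenvalues $z$ of }\ad_m\},\\
f_\nu(z)=\half\coth(z/2)-\nu\coth\nu z,\qquad f_0(z)=\half\coth(z/2)-1/z .
\end{gather}
We shall quantize the following families.
\begin{enumerate}
\item[(a)] $U=G$, and $r$ is a constant such that $r+\half t$ solves the classical
Yang-Baxter equation. This is the traditional choice \cite{FG,FHT}.
\item[(b)] $U=U_\nu$ and $r=R^\nu+f_\nu(\ad_m)$, where $R^\nu\in\G\wedge\G$ is a constant
such that $R^\nu+\nu t$ solves the classical Yang-Baxter equation. These are the exchange
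$r$-matrices with Poisson-Lie (PL) symmetry of \cite{BFP,FM}. For compact $G$ and imaginary
$\nu$, $\exp U_\nu$ is dense in $G$.
\item[(c)] $U\subset U_0$ is open and $r$ is any real exchange $r$-matrix that is
{\em non-degenerate}: the vector field generated by a function $\psi$ on $U$ through
(\ref{pb2}), (\ref{pb3}) vanishes only where $d\psi=0$. This is automatic if the brackets
come from a symplectic form.
\end{enumerate}

The Poisson algebra is given in Theorem 1. Theorem 2 is the main result. It turns certain
finite dimensional quantum data into a star product on $\M_U$, invariant under the loop
group, in which the current algebra, the exchange relations and the
Knizhnik-Zamolodchikov (KZ) equation \cite{KZ} hold. Theorem 3 supplies the data in the
cases (a), (b), (c). Theorem 4 quantizes the PL symmetry in case (b). The momentum map
$M^{2\nu}$ of \cite{FM} is recovered from its first order term.

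Several ingredients are taken from earlier work. That the monodromy of the KZ equation
governs the braiding of chiral fields goes back to \cite{TK}, and we rely throughout on
Drinfeld's associator \cite{Dr}. Regularized solutions of KZ type equations were used as
twists in \cite{TL}. The use of the associator as a dynamical twist is due to Enriquez and
Etingof \cite{EE}, and PL dynamical twists are studied in \cite{EEM}. Our finite dimensional
data are a version of the quantum moment maps of \cite{BBJ,Saf}. Those results, like the
lattice models of \cite{AFS,FG}, concern finitely many classical degrees of freedom. In the
continuum, Wick type star products are available for the free chiral boson \cite{CRV}. To
our knowledge none had been constructed on the non-Abelian chiral phase space. The new steps
here are the class of functionals, the Wick formula on it, and the gluing around the circle.

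Section 2 introduces the functionals and the kernels. Section 3 contains the construction of
the star product. Section 4 deals with the finite dimensional data and the quantum group
symmetry, and Section 5 comments on the scope of the results. Two analytic lemmas are proved
in the appendix.

\section{The Poisson algebra and the Wick kernels}

In Subsection 2.1 we single out the distributions with which the fields may be smeared. In
Subsection 2.2 we build a twist out of the kernels by which these distributions can be
multiplied. From now on $\hbar$ is a formal parameter and
\be
\ve=\kappa^{-1}=\hbar/2\pi\mi .
\ee

\subsection{A Poisson algebra on $\M_U$}

Put $\partial=\partial_{x_1}+\dots+\partial_{x_p}$. Let $\D_p$ be the space of compactly
supported distributions $u$ on $\bbR^p$ for which the order of $\partial^Nu$ is bounded
independently of $N$. Convergence in $\D_p$ means that the supports stay in a compact set and
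that, for some $d$, every $\partial^Nu$ converges in the norm dual to $C^d$. These spaces are
stable under tensor products, derivatives, multiplication by smooth functions and translation
of single variables. Every $u\in\D_p$ is the limit in $\D_p$ of its mollifications.

For $V=V_1\otimes\dots\otimes V_p$, $u\in\D_p\otimes V^*$ and
$f\in C^\infty(\bbR^p\times U,V)$ set
\be
F_{u,f}(\eta,n)=\bigl\langle u,\ \eta(x_1)\otimes\dots\otimes\eta(x_p)\,f(x,n)\bigr\rangle .
\label{Fuf}
\ee
These functions on $\M_U$ span an algebra $\cP$. It contains $C^\infty(U)$ (the case $p=0$) and
the smeared matrix elements of $\eta$. Taking $u$ supported on the diagonal shows that it
contains the smeared differential polynomials in $\eta$ and $\eta^{-1}$, and hence those in the
current $\eta'\eta^{-1}$.

For a $2\pi$-periodic open set $O\subset\bbR$, let $\cP(O)$ be spanned by the $F_{u,f}$ with
$\mathrm{supp}\,u\subset O^p$. A {\em cut} is a number $c\in[0,2\pi)$, and we write
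$O_c=\bbR\setminus(c+2\pi\bbZ)$ and $I_c=(c,c+2\pi)$. By quasiperiodicity, the elements of
$\cP(O_c)$ can be presented with all variables in $I_c$. We call $F_{u,f}$ {\em small} if all
its variables range, modulo $2\pi$, over a closed set of measure less than $2\pi/3$. A partition
of unity writes any element of $\cP(O)$ as a finite sum of small ones in $\cP(O)$. Any three
small functionals lie in a common $\cP(O_c)$.

Define holomorphic functions $L_l$ on $(\bbC\setminus(-\infty,0])^l$ recursively by $L_0=1$ and
\be
\frac{d}{ds}L_l(w+s)=\frac{L_{l-1}(w_2+s,\dots,w_l+s)}{w_1+s},\qquad
L_l(w+s)=\frac{(\log s)^l}{l!}+O(s^{-1/2})
\label{Ll}
\ee
as $s\to+\infty$, locally uniformly in $w$. Here $w+s=(w_1+s,\dots,w_l+s)$. They exist, by
integrating from $s=\infty$ after subtraction of the leading term, and $L_1=\log$.

\stat{Lemma 1}{Let $u_1,\dots,u_e$ be distributions of class $\D$ in separate groups of
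variables. For $x_i$ in the $a$-th group put $z_i=s_a-\mi x_i$. Let $\Lambda$ be a product of
functions $L_l(z_{i_1}-z_{j_1},\dots,z_{i_l}-z_{j_l})$, where each $i_\alpha$ belongs to an
earlier group than $j_\alpha$, and let $\varphi(x,s)$ be smooth. Then
$\Lambda\varphi\,u_1\otimes\dots\otimes u_e$ extends from $s_1>\dots>s_e$ to a continuous
$\D$-valued function on $s_1\geq\dots\geq s_e$, and depends continuously on the $u_a$. If $e=2$,
then $\langle u_2,\Lambda\varphi\rangle$ converges in $C^\infty$, as a function of the first group
of variables, when $s_1,s_2\to0$ with $s_1>s_2$. The same holds with the two groups interchanged.}

The proof is in the appendix. In particular, $u\otimes u'$ can be multiplied by
\be
\sign(y-x)=\lim_{s\downarrow0}\frac{1}{\pi\mi}
\bigl(\log(s+\mi(y-x))-\log(s+\mi(x-y))\bigr),\label{sign}
\ee
if $x$ is a variable of $u$ and $y$ is a variable of $u'$. With all variables in $I_c$, the
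relations (\ref{pb1})--(\ref{pb3}) then give
\be
\{F_{u,f},F_{u',f'}\}=\Bigl\langle u\otimes u',\ \eta(x)\otimes\eta(y)
\Bigl(\half\sum_{i,j}\sign(y_j-x_i)\,t_{ij}\,f\otimes f'+\{f,f'\}_r\Bigr)\Bigr\rangle .
\label{bracket}
\ee
Here $\eta(x)$ abbreviates the tensor product in (\ref{Fuf}), and $\{f,f'\}_r$ is the
$\pi_r$-bracket of the functions $gf(x,n)$ and $gf'(y,n)$, evaluated at $g=1$.

\stat{Theorem 1}{For every exchange $r$-matrix, (\ref{bracket}) defines a Poisson bracket on
$\cP$.}

\pf{Proof} A change of the cut alters the sign factors only for pairs of variables that stay
apart. Hence (\ref{bracket}) is independent of $c$, by the compatibility of
(\ref{pb1})--(\ref{pb3}) with quasiperiodicity. Fix a small $F_{u',f'}$. By the last part of
Lemma 1, (\ref{bracket}) is the derivative of $F_{u,f}$ along a vector field whose component
$\delta\eta(x)$ is smooth on $O_c$. The fields belonging to different cuts agree, so they form one
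vector field on $\M_U$. Thus the bracket depends only on the function $F_{u,f}$, not on its
presentation, and it extends to a derivation of $\cP$ in this argument. By antisymmetry the same is
true of the second argument.

It suffices to check the Jacobi identity on three small functionals. By mollification and Lemma 1
we may take their distributions to be smooth. The approximations in (\ref{sign}) are bounded, so the
Jacobiator is then the ordinary integral of the Jacobiator of (\ref{pb1})--(\ref{pb3}). The latter
vanishes at distinct points. \QED

\subsection{A twist made of hyperlogarithms}

Let $\Phi=\Phi_{KZ}(\ve t_{12},\ve t_{23})$. Recall \cite{Dr} that the modules form a braided
monoidal category over $\bbC\hb$, the {\em Drinfeld category}. Its associator is
$\Phi:(V_1\otimes V_2)\otimes V_3\to V_1\otimes(V_2\otimes V_3)$, and its braiding $\sigma$ is
$e^{\hbar t/2}$ followed by the flip.

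A {\em cluster} $X$ is a finite set of labels $i$, each with a module $V_i$ and a point
$z_i\in\bbC$. We write $X$ also for $\bigotimes V_i$, identify tensor factors through their labels,
and denote unions of clusters by juxtaposition. Put $t_{X,Y}=\sum_{i\in X,j\in Y}t_{ij}$. If
$z_i-z_j\notin(-\infty,0]$ for all $i\in X$, $j\in Y$, define
\be
J_{X,Y}=\sum_{l\geq0}\ve^l\sum_{i_\alpha\in X,\ j_\alpha\in Y}
L_l(z_{i_1}-z_{j_1},\dots,z_{i_l}-z_{j_l})\,t_{i_1j_1}\cdots t_{i_lj_l}.\label{J}
\ee
This operator commutes with $G$. Let $J(s)$ be its value when $X$ is translated by $s$. By
(\ref{Ll}), $J(s)$ is characterized, order by order in $\hbar$, by
\be
\frac{dJ}{ds}=\ve\sum_{i\in X,j\in Y}\frac{t_{ij}}{z_i-z_j+s}\,J,\qquad
J(s)=s^{\ve t_{X,Y}}+O(s^{-1/2}).\label{Jode}
\ee

\stat{Lemma 2}{Wherever both sides are defined,
\be
J_{XY,Z}\,J_{X,Y}=J_{X,YZ}\,J_{Y,Z}\,\Phi_{X,Y,Z}.\label{twist}
\ee
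If $\mathrm{Im}(z_i-z_j)>0$ for all $i\in X$, $j\in Y$, then $J_{X,Y}=J_{Y,X}\,\sigma_{X,Y}$.}

\pf{Proof} Let $\omega_X=\ve\sum_{i<j\in X}t_{ij}\,d\log(z_i-z_j)$, and consider at distinct points
the 1-form
\[
N=dJ_{X,Y}-\omega_{XY}J_{X,Y}+J_{X,Y}(\omega_X+\omega_Y).
\]
It vanishes on the vector field that translates $X$. Since the KZ connection is flat, $N$ obeys the
differential equation in (\ref{Jode}) along this field. It tends to $0$ as $s\to\infty$, by the Cauchy
estimates and because $\omega_X+\omega_Y$ commutes with $t_{X,Y}$. Hence $N=0$.

It follows that $W_1=J_{XY,Z}J_{X,Y}$ and $W_2=J_{X,YZ}J_{Y,Z}$ both satisfy
$dW=\omega_{XYZ}W-W(\omega_X+\omega_Y+\omega_Z)$. So $Q=W_2^{-1}W_1$ is unchanged by translations
of the individual clusters. For $\rho>0$, (\ref{Jode}) gives
$J_{X,Y}(\rho z)=J_{X,Y}(z)\rho^{\ve t_{X,Y}}$. Therefore $W_a(\rho z)=W_a(z)\rho^{\ve T}$, where
$T=t_{X,Y}+t_{X,Z}+t_{Y,Z}$. Let $z^0$ be the configuration with $X$, $Y$, $Z$ concentrated at $2$,
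$1$, $0$. Then
\[
Q(z)=Q(z+\rho z^0)=\rho^{-\ve T}Q(z^0+z/\rho)\rho^{\ve T}.
\]
For concentrated clusters, $W_1$ and $W_2$ are the two asymptotic solutions of the three-point KZ
equation that define $\Phi$. Thus $Q(z^0)=\Phi$, which commutes with $T$. Letting $\rho\to\infty$ we
get (\ref{twist}).

For the second claim, $J_{X,Y}$ and $J_{Y,X}$ solve the same equation (\ref{Jode}) for real $s$, and
are normalized at $+\infty$ and $-\infty$ respectively. The equation has no poles in the upper half
plane. Its holonomy along a large semicircle tends to $e^{\pi\mi\ve t_{X,Y}}=e^{\hbar t_{X,Y}/2}$. \QED

By Mac Lane's coherence theorem we may suppress the associators. Then (\ref{twist}) says that the
iterated products of $J$'s define one operator $J[X_1,\dots,X_e]$, independent of the bracketing. For
$z=s-\mi x$ the second part of the lemma gives
\be
J[\dots,X,Y,\dots]=J[\dots,Y,X,\dots]\,\sigma_{X,Y}\quad
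\hbox{if $x_i<x_j$ for all $i\in X$, $j\in Y$.}\label{braid}
\ee

\section{The star product}

We first describe the finite dimensional input and state the main theorem. We then construct a product
for each cut, compare different cuts, and glue.

\subsection{Exchange data and the main theorem}

By a star product on a manifold we mean a deformation of the pointwise product by bidifferential
operators, with unit $1$. Put $E(V)=C^\infty(U,V)\hb$ and $\B=E(\bbC)$. We regard $f\in E(V)$ as the
equivariant function $gf(n)$ on $G\times U$. A left-invariant star product $\circ$ on $G\times U$, not
necessarily associative, then induces maps $E(V)\times E(V')\to E(V\otimes V')$ that are natural in $V$
and $V'$.

\medskip\noindent{\bf Definition.} {\em Exchange data} for $(U,r)$ consist of such a product $\circ$ and of
operators
\be
K_{V,V'}=M_V\Bigl(1+\sum_{l\geq1}\hbar^lK_l\Bigr)\ \hbox{ on }E(V\otimes V'),\qquad
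K_l\in U(\G)\otimes U(\G)\otimes\Diff(U),\label{Kform}
\ee
where $M_V$ is $M$ acting on $V$. We require
\be
f\circ f'-f'\circ f=\hbar\{f,f'\}_r+O(\hbar^2),\qquad
\Phi\bigl((f\circ f')\circ f''\bigr)=f\circ(f'\circ f''),\label{E}
\ee
and, with associators suppressed,
\begin{align}
K_{V,V'\otimes V''}(f\circ f')&=(K_{V,V'}f)\circ f',&&f\in E(V\otimes V'),\ f'\in E(V''),\label{K1}\\
\sigma_{V,V'}K_{V,V'\otimes V''}\,\sigma_{V',V}(f\circ f')&=f\circ K_{V,V''}f',
&&f\in E(V'),\ f'\in E(V\otimes V''),\label{K2}
\end{align}
\be
K_{V\otimes V',V''}=K_{V,V'\otimes V''}\,\sigma_{V',V}K_{V',V\otimes V''}\,\sigma_{V,V'}.\label{K3}
\ee

Note that $(\B,\circ)$ is associative, that $K$ is natural in both modules, and that $K_{\bbC,V}=1$ by
(\ref{K3}). The map $V\otimes\B\to E(V)$, $v\otimes b\mapsto v\circ b$, is bijective, being the identity
modulo $\hbar$. So we can define matrices $\hat M$ and $\hat R$ with entries in $\B$, in bases $v_i$ of $V$
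and $w_j$ of $V'$, by
\be
K_{V,\bbC}\,v_i=v_{i'}\circ\hat M_{i'i},\qquad
e^{\hbar t/2}(v_i\circ w_j)=(w_{j'}\circ v_{i'})\circ\hat R_{i'j',ij}.\label{MR}
\ee
They satisfy $\hat M=M+O(\hbar)$ and $\hat R=1+\hbar r^++O(\hbar^2)$.

\stat{Theorem 2}{Given exchange data for $(U,r)$, there is an associative product $\star$ on $\cP\hb$, with
unit $1$ and with $(\B,\circ)$ as a subalgebra, such that
\[
F\star F'=FF'+O(\hbar),\qquad F\star F'-F'\star F=\hbar\{F,F'\}+O(\hbar^2).
\]
It is invariant under the left action of the loop group and has the following properties.

(i) There is a quantum current $\hat\jmath(x)$, whose modes
$\hat\jmath(\xi)=\frac1{2\pi}\int_0^{2\pi}\langle\xi,\hat\jmath\rangle dx$ lie in $\hbar^{-1}\cP\hb$ and obey
$\hbar\,\hat\jmath(\xi)=\int_0^{2\pi}\langle\xi,\eta'\eta^{-1}\rangle dx+O(\hbar)$. With $k=\kappa-h$,
\be
[\hat\jmath(\xi),F]_\star=-\cL_\xi F,\qquad
[\hat\jmath(\xi),\hat\jmath(\zeta)]_\star=\hat\jmath([\xi,\zeta])
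+\frac{\mi}{2\pi}\int_0^{2\pi}\langle k\xi',\zeta\rangle dx .\label{KM}
\ee

(ii) In every module there is a quantum chiral field $\hat\eta(x)=\eta(x)+O(\hbar)$, and
\begin{gather}
\hat\eta(x+2\pi)=\hat\eta(x)\star\hat M,\label{qper}\\
\hat\eta_1(x)\star\hat\eta_2(y)=\hat\eta_2(y)\star\hat\eta_1(x)\star\hat R,\qquad0<x<y<2\pi,\label{exch}\\
\hat\jmath(x)\star\hat\eta(y)=-\frac{\mi\,C\,\hat\eta(y)}{x-y}-\mi\kappa\,\hat\eta'(y)+O(x-y).\label{KZ}
\end{gather}
In (\ref{KZ}) the $\G$-valued current acts on $\hat\eta$ from the left.}

The kernels of $\star$ are smooth away from the diagonals, so products of unsmeared fields at distinct points
make sense. Equation (\ref{KZ}) is the operator KZ equation at level $k$, with $\kappa=k+h$.

\subsection{The product for one cut, and change of the cut}

Present $F_{u,f},F_{u',f'}\in\cP(O_c)$ with all variables in $I_c$. Let $X$ and $Y$ be the corresponding clusters,
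with $z_i=s-\mi x_i$ and $z_j=-\mi y_j$. The Wick formula is
\be
F_{u,f}*_cF_{u',f'}=\lim_{s\downarrow0}\bigl\langle u\otimes u',\ \eta(x)\otimes\eta(y)\,J_{X,Y}\,(f\circ f')
\bigr\rangle .\label{wick}
\ee

\stat{Lemma 3}{Formula (\ref{wick}) defines an associative, loop group invariant product on $\cP(O_c)\hb$, which
deforms the pointwise product in the direction of (\ref{bracket}).}

\pf{Proof} The limit exists in $\cP(O_c)\hb$ by Lemma 1. Let $\cR_a(x)$ be the functional derivative along
$\delta\eta=\eta\xi$. It acts on (\ref{Fuf}) by applying $\sum_i\delta(x-x_i)T_{a,i}$ to $f$. For $s>0$ the right side
of (\ref{wick}) arises as follows. One first applies the bidifferential operator of $\circ$, in which $\xi\in\G$ acts by
$\int_{I_c}\xi^a\cR_a(x)dx$ and derivatives along $U$ are taken at fixed $\eta|_{I_c}$. One then applies
\be
\sum_l\ve^l\int_{I_c^{2l}}L_l(s+\mi(y-x))\,\cR_{a_1}(x_1)\cdots\cR_{a_l}(x_l)\otimes
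\cR^{a_1}(y_1)\cdots\cR^{a_l}(y_l)\,dx\,dy\label{wick2}
\ee
and multiplies. Hence the result depends only on the two functionals, and it commutes with left multiplication by loops.

For three factors take real parts $s_1>s_2>s_3$. As $J$ commutes with $G$ and $\circ$ is natural, the two bracketings
have the integrands $J_{XY,Z}J_{X,Y}((f\circ f')\circ f'')$ and $J_{X,YZ}J_{Y,Z}(f\circ(f'\circ f''))$. These agree by
(\ref{twist}) and (\ref{E}). By Lemma 1 the order in which the limits are taken does not matter. The first order commutator
is (\ref{bracket}), by (\ref{sign}) and (\ref{E}). \QED

To compare cuts we need a class of differential operators. Choose a smooth $\chi$ on $[0,2\pi]$ that equals $0$ near $0$ and
$1$ near $2\pi$. For $n'$ close to $n$, let $\gamma_{n,n'}$ be the smooth path that equals
$\exp(\chi\log(M(n)^{-1}M(n')))$ on $[0,2\pi]$ and satisfies $\gamma(x+2\pi)=M(n)^{-1}\gamma(x)M(n')$. Then
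\be
(\xi,n')\mapsto(\eta e^\xi\gamma_{n,n'},n'),\qquad\xi(x+2\pi)=\Ad_{M(n)}^{-1}\xi(x),\label{chart}
\ee
is a chart centred at $(\eta,n)$, in which $\xi$ is a section of a flat bundle on the circle. A {\em smooth jet} over $O$ at
$(\eta,n)$ is a linear form on $\cP(O)$ given by a finite sum
\[
F\mapsto\sum_p\bigl\langle\delta^pF/\delta\xi^p,\alpha_p\bigr\rangle\big|_{\xi=0,\ n'=n}.
\]
The kernel $\alpha_p$ is a smooth symmetric section, over $(O/2\pi\bbZ)^p$, of the $p$-th external tensor power of that bundle.
Its coefficients are derivatives in $n'$ of bounded order.

A smooth jet determines its kernels. Indeed, $\cP(O)$ contains functionals vanishing at $(\eta,n)$ whose differentials are
arbitrary test sections in $\xi$ and arbitrary covectors in $n'$. If the jet has total order $N$, products of $N$ such
functionals detect its top order part, and one descends on $N$. Moreover, the sets $O_c^p$ cover $\bbR^p$ when $c$ runs over
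any infinite set of cuts. Thus compatible jets of bounded order over these $O_c$ glue to one jet over $\bbR$.

Let $\Diff(O)$ consist of the operators whose value at each point is a smooth jet over $O$, of bounded order, with kernels
that are smooth in $n$ and independent of $\eta$. By the chain rule, this class does not depend on the choice of $\gamma$ over
$O$. It is an algebra that acts on $\cP(O)$ and commutes with the loop group. If $c\notin O$, it contains the derivatives along
$U$ at fixed $\eta|_{I_c}$, and the integrals of $\cR_{a_1}(x_1)\cdots\cR_{a_p}(x_p)$ against smooth functions on
$(O\cap I_c)^p$.

Now let $c<c'$ and $O=O_c\cap O_{c'}$. Present an element of $\cP(O)$ with variables in $I_{c'}$. They fall into a cluster $P$
in $(c',c+2\pi)$ and a cluster $A^+$ in $(c+2\pi,c'+2\pi)$. The latter is the translate by $2\pi$ of a cluster $A$ in $(c,c')$.
Define $S_{cc'}$ by the substitution
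\be
\eta(x+2\pi)\otimes\eta(y)\,f\ \longmapsto\ \eta(x)\otimes\eta(y)\,J_{A,P}\,K_{A,P}\,J_{A^+,P}^{-1}\,f,\label{S}
\ee
where $x$ and $y$ are the variables of $A$ and $P$. Put $S_{c'c}=S_{cc'}^{-1}$ and $S_{cc}=1$.

\stat{Lemma 4}{We have $S_{cc'}\in1+\hbar\,\Diff(O)\hb$, and the order of each coefficient is bounded independently of $c,c'$.
The operator $S_{cc'}$ fixes $\B$, and on their common domains
\be
S_{cc'}S_{c'c''}=S_{cc''},\qquad S_{cc'}(F*_{c'}F')=S_{cc'}F*_cS_{cc'}F'.\label{cocycle}
\ee}

\pf{Proof} The factor $M_A$ in (\ref{Kform}) turns $\eta(x)$ into $\eta(x+2\pi)$, so it acts as the identity on functionals.
The remaining factor of $K$ lies in $1+\hbar\,\Diff(O)\hb$, since the two copies of $\G$ act through integrals of $\cR_a(x)$ over
the two intervals. So do the two $J$'s, since the kernels $L_l$ are smooth for variables in disjoint open intervals. This gives
the first statement, and shows that (\ref{S}) is well defined on functionals. It fixes $\B$ because $K_{\bbC,\bbC}=1$.

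Let $c<c'<c''$, and let $A$, $B$, $P$ lie in $(c,c')$, $(c',c'')$, $(c'',c+2\pi)$. The operator $K$ commutes with the $J$'s that
act within one of its two arguments. Using this, (\ref{braid}) and (\ref{K3}), we find
\begin{align*}
S_{cc'}S_{c'c''}&=J[A,B,P]\,K_{A,BP}\,J[A^+,B,P]^{-1}J[B,A^+,P]\,K_{B,AP}\,J[B^+,A^+,P]^{-1}\\
&=J[A,B,P]\,K_{A,BP}\,\sigma_{B,A}K_{B,AP}\,\sigma_{A,B}\,J[A^+,B^+,P]^{-1}=S_{cc''}.
\end{align*}

For the second identity, let $F$ have clusters $A^+,P$ and $F'$ have clusters $B^+,Q$, with $A,B$ in $(c,c')$. Give $A$ and $P$ the
real part $s>0$. Write $f=J_{A^+,P}\phi$ and $f'=J_{B^+,Q}\phi'$. Applying (\ref{S}), at these complex points, to the integrand of
$F*_{c'}F'$ gives, by (\ref{braid}),
\begin{align*}
&J[A,B,P,Q]\,K_{AB,PQ}\,J[A^+,B^+,P,Q]^{-1}J[A^+,P,B^+,Q]\,(\phi\circ\phi')\\
&\qquad=J[A,P,B,Q]\,\sigma_{B,P}K_{AB,PQ}\,\sigma_{P,B}\,(\phi\circ\phi').
\end{align*}
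By (\ref{K3}), $\sigma_{B,P}K_{AB,PQ}\,\sigma_{P,B}=K_{A,PBQ}\,\sigma_{B,AP}K_{B,APQ}\,\sigma_{AP,B}$. By (\ref{K2}) and
(\ref{K1}), this operator sends $\phi\circ\phi'$ to $K_{A,P}\phi\circ K_{B,Q}\phi'$. The result is the integrand of
$S_{cc'}F*_cS_{cc'}F'$. The $J$'s in (\ref{S}) are smooth up to $s=0$, so Lemma 1 allows us to pass to the limit. \QED

\stat{Lemma 5}{There are $D_c\in1+\hbar\,\Diff(O_c)\hb$, fixing $\B$ and with orders bounded independently of $c$, such that
$D_cS_{cc'}=D_{c'}$. If $G$ acts on $U$, compatibly with the conjugation of $M$, and $K$ commutes with the right action of $G$, then
so do the $D_c$.}

\pf{Proof} Suppose that $S_{cc'}=1+\hbar^l\tau_{cc'}+O(\hbar^{l+1})$. Then $\tau_{cc'}+\tau_{c'c''}=\tau_{cc''}$, and the same is
true of the kernels. For each $p\geq1$ choose a finite partition of unity $\varphi_{p,a}$ on $(\bbR/2\pi\bbZ)^p$, by symmetric
functions, with $\varphi_{p,a}$ supported in $(O_a/2\pi\bbZ)^p$. Let $d_c\in\Diff(O_c)$ have the kernels
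$\sum_a\varphi_{p,a}(\tau_{ac})_p$. The kernel with $p=0$ is taken to be zero, as it is for $\tau$. Then $d_{c'}-d_c=\tau_{cc'}$, so
that
\[
(1+\hbar^ld_c)\,S_{cc'}\,(1+\hbar^ld_{c'})^{-1}=1+O(\hbar^{l+1}).
\]
Iteration gives $D_c$ as an $\hbar$-adically convergent product. The chart (\ref{chart}) is equivariant under the right action, so
every step preserves invariance under this action. \QED

\subsection{Gluing, currents and fields}

\pf{Proof of Theorem 2} Put $F\star_cF'=D_c(D_c^{-1}F*_cD_c^{-1}F')$. By Lemmas 4 and 5 these products agree on
$\cP(O_c\cap O_{c'})$. For arbitrary $F,F'\in\cP$, decompose both into small functionals and define $F\star F'$ termwise, using any
common cut for each pair.

We must show that the decompositions do not matter. Fix a small $F'$, a point $(\eta,n)$ and a power of $\hbar$. For each cut $c$ that
avoids the variables of $F'$, the form $F\mapsto(F\star_cF')(\eta,n)$ is a smooth jet over $O_c$. For $s>0$ this follows from
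(\ref{wick2}) and the Leibniz rule. The kernels are finite sums of functions of the type $\langle u_2,\Lambda\varphi\rangle$ of Lemma 1,
possibly restricted to diagonals, so they have smooth limits. These jets are compatible and of bounded order, and therefore they glue.
Hence $F\mapsto F\star F'$ is the restriction of a linear map on $\cP$. The same argument applies to the second factor.

Thus $\star$ is well defined, and it restricts to $\star_c$ on $\cP(O_c)\hb$. It is associative because any three small functionals have
a common cut. The $D_c$ commute with the loop group, fix $\B$ and do not change the first order commutator. This proves the opening
assertions.

To prove (i), put $j(x)=-\mi k(\eta'\eta^{-1})(x)$ and $z=-\mi x$. We claim that
\be
j(x)*_cF_{u,f}=j(x)F_{u,f}-\sum_i\Ad_{\eta(x)}T_a\,
\Bigl\langle u,\ \frac{\eta(y)\,T^a_if}{z-z_i+0}\Bigr\rangle,\qquad z_i=-\mi y_i,\label{ward}
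\ee
and that $F_{u,f}*_cj(x)$ is given by the same formula with $z-z_i-0$. In a faithful module $V$, the function $\eta(x_1)\eta(x_2)^{-1}$
corresponds to a two-point cluster $X$ and the invariant vector $1\in V\otimes V^*$. By naturality $1\circ f=1\otimes f$. At $z_1=z_2=z$ the
operator $J_{X,Y}(s)$ fixes $1\otimes f$. By (\ref{Jode}), the derivative $\psi=\partial_{z_1}J_{X,Y}(s)(1\otimes f)$ at this point is the
unique solution, vanishing at $s=\infty$, of
\[
\frac{d\psi}{ds}=\ve\sum_i\frac{t_{X,i}\,\psi}{z-z_i+s}-\ve\sum_i\frac{T_a\otimes T^a_if}{(z-z_i+s)^2}.
\]
Try $\psi=\sum_ik^{-1}T_a\otimes T^a_if/(z-z_i+s)$. On $\G\subset\End(V)$ the cluster $X$ acts by the adjoint representation. The terms
with two different indices $i$ cancel by antisymmetry. For equal indices we use $[T_b,T_a]\otimes T^bT^a=-hT_a\otimes T^a$. The equation
reduces to $1=\ve(h+k)$, which holds. Since $j=-k\,\partial_z\eta\,\eta^{-1}$, this proves (\ref{ward}). For the opposite order, replace $s$
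by $-s$.

The two boundary values of $1/(z-z_i)$ differ by $2\pi\delta(x-y_i)$. Hence $[j(\xi),F]_{*_c}=-\cL_\xi F$ for $\xi$ supported in $O_c$. By
naturality $K$ fixes the invariant vector $1$, so $S_{cc'}j(x)=j(x)$. Therefore $\hat\jmath(x)=D_cj(x)$ is independent of $c$. The first
relation in (\ref{KM}) follows for small $\xi$ and $F$ because $D_c$ commutes with $\cL_\xi$, and then in general by linearity. The second
follows from the first and from $\cL_\xi(\eta'\eta^{-1})=\xi'+[\xi,\eta'\eta^{-1}]$.

To prove (ii), put $\hat\eta(x)f=D_c(\eta(x)f)$ for $x\in I_c$ and $f\in E(V)$. The matrix $\hat\eta(x)$ is obtained by taking constant
vectors for $f$. By (\ref{S}) this is consistent on overlaps, so it is defined on $(0,4\pi)$, and for $0<x<2\pi$ it satisfies
$\hat\eta(x+2\pi)f=\hat\eta(x)K_{V,\bbC}f$. In view of (\ref{MR}) this is (\ref{qper}), by which we extend $\hat\eta$ to $\bbR$. For $x<y$ in
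$I_0$, Lemma 2 gives
\[
\eta(x)v*_0\eta(y)w=\eta(x)\otimes\eta(y)\,J_{2,1}\,e^{\hbar t/2}(v\circ w).
\]
Inserting (\ref{MR}) and applying $D_0$ we get (\ref{exch}). Finally, (\ref{ward}) yields
\[
j(x)*_c\eta(y)=j(x)\eta(y)-\frac{\mi}{x-y}\bigl(\Ad_{\eta(x)\eta(y)^{-1}}T_a\bigr)T^a\,\eta(y).
\]
Expand in $x-y$, using $[\xi,T_a]T^a=h\xi$. The regular term is $-\mi\kappa\eta'(y)$, because $k+h=\kappa$. The kernels of $D_c$ are smooth,
so applying $D_c$ gives (\ref{KZ}) for $0<y<4\pi$. By (\ref{qper}) it holds for all $y$. \QED

\section{Exchange data and quantum group symmetry}

It remains to provide the input of Theorem 2. We treat the constant $r$-matrices in Subsection 4.1 and the logarithmic domains in
Subsection 4.2. The quantum momentum map is constructed in Subsection 4.3.

\stat{Theorem 3}{Exchange data exist in each of the cases (a), (b), (c) of Section 1. Hence these chiral phase spaces have deformation
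quantizations with all the properties listed in Theorem 2. In case (a), $\hat R$ is the constant $R$-matrix $\bR$ of the quantum group, and
\be
\hat M_1\star\hat\eta_2(x)=\hat\eta_2(x)\star\bR_{12}^{-1}\hat M_1\bR_{21}^{-1},\qquad
[\hat M_2,\ \bR_{12}^{-1}\hat M_1\bR_{21}^{-1}]_\star=0,\qquad0<x<2\pi.\label{RE}
\ee}

We use the following result of Etingof and Kazhdan \cite[Sections 3, 5, 6]{EK}. Write $\Phi^\tau=\Phi_{KZ}(\tau\ve t_{12},\tau\ve t_{23})$.
If $R^\nu+\nu t$ solves the classical Yang-Baxter equation, there is a counital twist $\Gamma\in U(\G)^{\otimes2}\hb$ such that
\be
\Gamma=1+\half\hbar(R^\nu+\nu t)+O(\hbar^2),\qquad\Phi^{2\nu}\,\Gamma_{12,3}\Gamma_{12}=\Gamma_{1,23}\Gamma_{23}.
\ee
The algebra $H=U(\G)\hb$, with coproduct $\Gamma^{-1}\Delta\Gamma$, is a quasitriangular Hopf algebra with
\be
\bR=\Gamma_{21}^{-1}e^{\nu\hbar t}\,\Gamma=1+\hbar(R^\nu+\nu t)+O(\hbar^2).
\ee
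The twist identifies its modules, with their tensor product $\otimes_H$, with the Drinfeld category for the parameter $2\nu\hbar$.

\subsection{Constant $r$-matrices}

\pf{Proof of Theorem 3 in case (a)} Take $\nu=\half$ and $R^\nu=r$. For $\B$ we take a smooth version of the reflection equation algebra
\cite{Maj}. Let $M_{(12)}=\Gamma^{-1}(M\otimes M)\Gamma$ be the tautological matrix of $V_1\otimes_HV_2$. Define a product on $\B$, and maps
$\delta_V:\B\to\End(V)\otimes\B$, by
\be
\bR_{12}^{-1}M_1\bR_{21}^{-1}M_2=M_{(12)},\qquad\delta_2(M_1)=\bR_{12}^{-1}M_1\bR_{21}^{-1}.\label{REdef}
\ee
The first relation can be solved recursively for the products of matrix elements. Both definitions then express the result by left and right
invariant differential operators on $G$. They thus apply to all smooth functions. Identities between them can be checked on matrix elements,
since these realize all jets.

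The two expansions of $M_{(123)}$ are
\begin{gather*}
\bR_{23}^{-1}\bR_{13}^{-1}\bR_{12}^{-1}\,(M_1\bR_{21}^{-1}M_2)\,\bR_{31}^{-1}\bR_{32}^{-1}M_3,\\
\bR_{12}^{-1}\bR_{13}^{-1}M_1\,\bR_{31}^{-1}\bR_{21}^{-1}\bR_{23}^{-1}\,(M_2\bR_{32}^{-1}M_3).
\end{gather*}
By the Yang-Baxter equation they are the images of the two bracketings of the triple product under one and the same invertible linear map. So
$\B$ is associative. The same calculation without $M_3$ shows that $\delta_V$ is a homomorphism. Quasitriangularity shows that
$\delta_{V\otimes_HV'}$ is obtained by applying $\delta_{V'}$ to the entries of $\delta_V$. Finally, $M_{(12)}=\bR_{21}M_{(21)}\bR_{21}^{-1}$
gives
\be
M_{(12)}=\delta_2(M_1)M_2=M_2\,\delta_2(M_1).\label{comm}
\ee

On $E(V)=V\otimes\B$ put $(v\otimes b)\cdot(w\otimes b')=v\otimes\delta_{V'}(b)(w\otimes b')$. This is associative for $\otimes_H$. Let
$K_{V,V'}$ be left multiplication by $\delta_{V'}(M_V)$. Then (\ref{K1}) holds by the rule for $\delta_{V\otimes_HV'}$. By (\ref{REdef}), the
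operator $\sigma_{V,V'}K_{V,V'\otimes V''}\sigma_{V',V}$ is left multiplication by $\delta_{V''}(M_V)$. Therefore (\ref{K2}) and (\ref{K3}) follow
from (\ref{comm}). Transporting everything by $\Gamma$, so that $f\circ f'=\Gamma(f\cdot f')$, we obtain data in the Drinfeld category, of the form
(\ref{Kform}).

Since $\bR_{12}=1+\hbar r^++\dots$ and $\bR_{21}^{-1}=1+\hbar r^-+\dots$, the first order terms of (\ref{REdef}) and (\ref{comm}) are (\ref{pb2})
and (\ref{pb3}). Also $\Gamma-\Gamma_{21}=\hbar r+\dots$, so (\ref{E}) holds. Now (\ref{MR}) gives $\hat M=M$ and $\hat R=\bR$, and (\ref{RE})
follows from (\ref{REdef}) and (\ref{comm}). \QED

\subsection{Logarithmic monodromy}

The next lemma allows one argument of the associator to be of order $\hbar^0$. For the PBW star product on $\G^*$, the convergence of this
expression was studied in \cite{EE}. We need a more general form, which is proved in the appendix.

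\stat{Lemma 6}{Let $\mu:N\to\G$ be a smooth map. Let $X_a\in\Diff(N)\hb$ satisfy $X_a=-\langle T_a,\mu\rangle+O(\hbar)$ and the commutation
relations of $\hbar T_a$. Put $\hbar t_{i0}=T^a_iX_a$. Suppose that $|\mathrm{Im}\,\tau z|<2\pi$ for all eigenvalues $z$ of $\ad_\mu$. Then the KZ
equation defines $\Phi^\tau_{1,2,0}\in1+\hbar(U(\G)^{\otimes2}\otimes\Diff(N))\hb$, and
\be
\Phi^\tau_{1,2,0}-\Phi^\tau_{2,1,0}=-\hbar\,\tau f_0(\tau\,\ad_\mu)+O(\hbar^2).\label{first}
\ee
The consequences of the pentagon and hexagon equations remain valid when the rightmost tensor factor carries the label $0$ and finite dimensional
modules are braided around it.}

On $G\times U$, with $U\subset U_0$, put $\lambda=\Ad_gm$ and $\lambda_a=\langle T_a,\lambda\rangle$. The next proposition is a quantum counterpart
of the exponentiation of Hamiltonian spaces in \cite{AKM}.

\stat{Proposition 1}{Let $\bullet$ be an associative left-invariant star product on $G\times U$, with Poisson bivector
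$\pi_r-f_0(\ad_\lambda)(\cL,\cL)$, such that $[F,\lambda_a]_\bullet=\hbar\cL_aF$. Then exchange data for $(U,r)$ exist.}

\pf{Proof} Apply Lemma 6 with $\tau=1$ and $X_aF=-F\bullet\lambda_a$. On equivariant functions put
\be
f\circ f'=\Phi_{V,V',0}^{-1}(f\bullet f'),\qquad
K_{V,V'}=\Phi_{V,V',0}^{-1}\exp\bigl(-\hbar t_{V,V'0}-\half\hbar C_V\bigr)\Phi_{V,V',0}.\label{expo}
\ee
These operators are equivariant, and $T_a$ acts on an equivariant function as $\cL_a$. So $\circ$ is a left-invariant star product, and by
(\ref{first}) its bivector is $\pi_r$. The exponent in $K$ is $m_V+O(\hbar)$ on $E(V\otimes V')$, so the Dyson expansion gives (\ref{Kform}).

For $f''\in E(V_3)$ the hypothesis on $\lambda$ gives
\[
(X_af)\bullet f''=(X_a+\hbar T_{a,3})(f\bullet f''),\qquad f''\bullet X_af=X_a(f''\bullet f).
\]
Thus multiplication by $f''$ on the right replaces the label $0$ by $30$, while multiplication on the left leaves it alone. Consequently
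\begin{align*}
(f\circ f')\circ f''&=\Phi_{12,3,0}^{-1}\Phi_{1,2,30}^{-1}(f\bullet f'\bullet f''),\\
f\circ(f'\circ f'')&=\Phi_{1,23,0}^{-1}\Phi_{2,3,0}^{-1}(f\bullet f'\bullet f''),
\end{align*}
and (\ref{E}) is the pentagon equation. If the associators involving $0$ are suppressed as well, then $\circ$ becomes $\bullet$, and
$K_{V,V'}=e^{-\hbar C_V/2}(\sigma_{V'0,V}\,\sigma_{V,V'0})^{-1}$. The rule for the label $0$ gives (\ref{K1}). The hexagon equations give the ribbon
identities
\be
\sigma_{V,V'}K_{V,V'\otimes V''}\,\sigma_{V',V}=1\otimes K_{V,V''},\qquad
K_{V\otimes V',V''}=K_{V,V'\otimes V''}(1\otimes K_{V',V''}),\label{ribbon}
\ee
which imply (\ref{K2}) and (\ref{K3}). \QED

We also use the fact \cite{BFP} that $r_0=f_0(\ad_m)$ is an exchange $r$-matrix with
\be
\pi_{r_0}=\pi_{\rm can}+f_0(\ad_\lambda)(\cL,\cL).\label{can}
\ee
Here $\pi_{\rm can}$ is the canonical Poisson structure of $T^*G=G\times\G$. Its momentum maps are $\lambda$ for the left action and $m$ for the right
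action.

\pf{Proof of Theorem 3 in case (c)} Put $b=f_0(\ad_\lambda)(\cL,\cL)$ and $\pi=\pi_r-b$. By (\ref{shift}), $\pi-\pi_{\rm can}=(r-r_0)(\varrho,\varrho)$.
This bivector is left-invariant and annihilates $d\lambda$, so its Schouten bracket with $b$ vanishes. As $[\pi_r,\pi_r]=[\pi_{r_0},\pi_{r_0}]$, we get
$[\pi,\pi]=[\pi_{\rm can},\pi_{\rm can}]=0$. Also, $\lambda$ is a momentum map for $\pi$. A covector in the kernel of $\pi$ therefore annihilates the
$\cL_a$, so it comes from $U$, and it vanishes because $r$ is non-degenerate. Thus $\pi$ is symplectic.

The left action is free and proper, so it preserves a symplectic connection. The Fedosov product \cite{Fed} of such a connection, with no correction to
the symplectic form, is invariant, and the classical momentum map is a quantum momentum map for it \cite{MN}. Proposition 1 now applies. \QED

\pf{Proof of Theorem 3 in case (b)} Let $\bullet$ be the symbol calculus of differential operators on $G$. In it, $\varphi(g)p(m)$ stands for $\varphi$
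times the symmetrization of $p$, evaluated on $-\hbar$ times the left-invariant vector fields. This product is bidifferential (see \cite{Gutt} and
\cite[Section 4]{EE}), so it is defined on $\A=C^\infty(G\times U_\nu)\hb$. It quantizes $\pi_{\rm can}$, is invariant under both actions, and satisfies
\be
[F,\lambda_a]_\bullet=\hbar\cL_aF,\qquad[F,m_a]_\bullet=\hbar\varrho_aF .
\ee
Apply Lemma 6 with $\tau=2\nu$, taking for $X_a$ the left multiplication by $-m_a$ in $(\B,\bullet)$. The resulting operator commutes with right
multiplications. Hence it is left multiplication by an invariant element $\Theta=\Theta^1\otimes\Theta^2\otimes\Theta^3$ of
$(U(\G)^{\otimes2}\otimes\B)\hb$. Define
\be
F\cdot F'=\varrho(\Theta^1)F\bullet\varrho(\Theta^2)F'\bullet\Theta^3,\qquad
F\bullet_\nu F'=\varrho(\Gamma^1)F\cdot\varrho(\Gamma^2)F'.\label{nu}
\ee
The two triple products for the first of these are obtained by applying $\Theta_{1,2,30}\Theta_{12,3,0}$ and $\Theta_{2,3,0}\Theta_{1,23,0}$ before
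$\bullet$-multiplication. By the pentagon equation, $(\A,\cdot)$ is thus an algebra in the Drinfeld category with parameter $2\nu\hbar$. It follows that
$(\A,\bullet_\nu)$ is an associative $H$-module algebra under $\varrho$.

The product $\bullet_\nu$ is left-invariant. Multiplication by the $\varrho$-invariant functions $\lambda_a$ is the same for $\bullet_\nu$ as for
$\bullet$. By (\ref{first}) the bivector of $\bullet_\nu$ is
\[
\pi_{\rm can}+\bigl(R^\nu-2\nu f_0(2\nu\,\ad_m)\bigr)(\varrho,\varrho).
\]
Since $f_\nu(z)=f_0(z)-2\nu f_0(2\nu z)$, this equals $\pi_r-f_0(\ad_\lambda)(\cL,\cL)$ by (\ref{shift}) and (\ref{can}). Proposition 1 completes the
proof. \QED

\subsection{The quantum momentum map}

Write $\bR^{-1}=\sum_i\alpha_i\otimes\beta_i$.

\stat{Theorem 4}{In case (b), $(\cP\hb,\star)$ is an $H$-module algebra under the right action $\varrho$. For every module $V$ there is a matrix
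\[
\hat\Omega_V=e^{2\nu m}+O(\hbar)\in\End(V)\otimes\B
\]
such that, for all $F\in\cP\hb$,
\be
\hat\Omega\star F=\sum_{i,j}\varrho(\beta_i\alpha_j)F\star\alpha_i\hat\Omega\beta_j,\qquad
\hat\Omega_{V_1\otimes_HV_2}=\bR_{12}^{-1}\hat\Omega_1\star\bR_{21}^{-1}\hat\Omega_2 .\label{qmm}
\ee}

\pf{Proof} The operators $\Phi_{V,V',0}$ and $K$ in (\ref{expo}) are built from multiplication by $\lambda$, so they commute with the right action. Hence
$\circ$ is $H$-covariant. So is $*_c$, because $\varrho$ acts on (\ref{Fuf}) only through $f$ and commutes with $J$. By Lemma 5, $\star$ is $H$-covariant.
Further, $D_c$ fixes $\B$, and $*_c$-multiplication of (\ref{Fuf}) by an element of $\B$ is $\bullet_\nu$-multiplication of $f$. It is therefore enough to
prove (\ref{qmm}) in $(\A,\bullet_\nu)$.

We work in the Drinfeld category with parameter $2\nu\hbar$, where $\A$ has the product ${\sf m}(F\otimes F')=F\cdot F'$. Let $Z$ be a second copy of $\A$,
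with label $0$, on which $X_a$ acts by left $\bullet$-multiplication by $-m_a$. By (\ref{nu}), $\bullet$-multiplication $\A\otimes Z\to Z$ is an action of
$(\A,{\sf m})$. Let
\[
{\sf a}_V:(V\otimes\A)\otimes Z\to V\otimes Z
\]
be the induced morphism. It commutes with right $\bullet$-multiplication in $Z$. The map $w\mapsto{\sf a}_V(w\otimes1)$ is bijective, being the identity
modulo $\hbar$. The operator
\[
\Omega_V=e^{-\nu\hbar C_V}(\sigma_{Z,V}\sigma_{V,Z})^{-1}=\exp_\bullet(2\nu m_V-\nu\hbar C_V)
\]
on $V\otimes Z$ also commutes with right multiplication. So there is a unique morphism $\K_V$ of $V\otimes\A$ with
${\sf a}_V(\K_V\otimes1)=\Omega_V{\sf a}_V$. It satisfies
\begin{gather*}
\K_V(1\otimes{\sf m})=(1\otimes{\sf m})(\K_V\otimes1),\qquad
\K_V(1\otimes{\sf m})\,\sigma_{\A,V}=(1\otimes{\sf m})\,\sigma_{V,\A}^{-1}(1\otimes\K_V),\\
\K_{V\otimes V'}=\sigma_{V,V'}^{-1}(1\otimes\K_V)\,\sigma_{V',V}^{-1}(1\otimes\K_{V'}).
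\end{gather*}
Indeed, it suffices to check these identities after composition with ${\sf a}$. The first then expresses the action property. The other two become the
identities (\ref{ribbon}) for $\Omega$, because the full twist is natural with respect to $\A\otimes Z\to Z$.

Now transport to $H$-modules by $\Gamma$. The first identity says that $\K_V$ is left $\bullet_\nu$-multiplication by a matrix $\hat\Omega_V$. This matrix
equals $e^{2\nu m}$ modulo $\hbar$, and its entries lie in $\B$ because all the maps commute with left translations. The third identity is the second
relation in (\ref{qmm}). With $\bR=\sum_ia_i\otimes b_i$, the second identity reads
\[
\sum_i\hat\Omega b_i\bullet_\nu\varrho(a_i)F=\sum_i\varrho(\beta_i)F\bullet_\nu\alpha_i\hat\Omega .
\]
Replace $F$ by $\varrho(\alpha_j)F$, multiply by $\beta_j$ on the right, and sum over $j$. This gives the first relation in (\ref{qmm}). \QED

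\noindent{\em Remark.} At first order in $\hbar$, (\ref{qmm}) gives for $\Omega=M^{2\nu}$
\[
\{\eta_1(x),\Omega_2\}=\eta_1(x)\bigl(\Omega_2(R^\nu+\nu t)-(R^\nu-\nu t)\Omega_2\bigr),
\]
together with the Semenov-Tian-Shansky bracket of $\Omega$. For $\nu\neq0$ these are the relations by which $M^{2\nu}$ is identified in \cite{FM} as the PL
momentum map.

\section{Conclusion}

We have equipped the chiral WZNW phase space with a Poisson algebra that contains the local composite fields, and we have deformed this algebra. The level
shift, the exchange relations and the KZ equation all follow from the single formula (\ref{wick}). For constant exchange $r$-matrices the result is global in
the monodromy. For the PL exchange $r$-matrices it holds on the whole of $U_\nu$ and includes the quantum group symmetry with its momentum map.

Two limitations should be stated. First, the products are formal in $\hbar$, and nothing is claimed about convergence or about Hilbert space representations
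at integer level. Second, for an exchange $r$-matrix outside the families (a), (b), (c) we have not proved that a quantization exists. In that generality,
Theorem 2 reduces the question to the finite dimensional problem of finding exchange data.

\appendix
\section{Proofs of the two analytic lemmas}

\pf{Proof of Lemma 1} Integrating (\ref{Ll}) repeatedly between $0$ and $1$ gives
\[
L_l(w)=\sum_{j=0}^l(-1)^jL_{l-j}(w_{j+1}+1,\dots,w_l+1)
\int_{0<v_1<\dots<v_j<1}\ \prod_{\alpha=1}^j\frac{dv_\alpha}{w_\alpha+v_\alpha}.
\]
The first factor is smooth for $\mathrm{Re}\,w_\alpha\geq0$. In the second, insert $(w+v)^{-1}=\int_0^\infty e^{-q(w+v)}dq$. Then $\Lambda\varphi$ becomes a
finite sum of terms
\[
\tilde\varphi(x,s)\int_{\bbR_+^l}b(q)\,e_q\,dq,\qquad
e_q=\exp\Bigl(-\sum_\alpha q_\alpha(z_{i_\alpha}-z_{j_\alpha})\Bigr),
\]
with $\tilde\varphi$ smooth and $|b|\leq1$. On the closed cone $s_1\geq\dots\geq s_e$ we have $|e_q|\leq1$.

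Let $\partial_{(a)}$ be the sum of the derivatives in the $a$-th group, and put $Y=\sum_aa\,\partial_{(a)}$. Then $Ye_q=-\mi\theta(q)e_q$ with
$\theta(q)\geq|q|:=\sum q_\alpha$. The distribution $u=u_1\otimes\dots\otimes u_e$ and all its derivatives by the $\partial_{(a)}$ have order at most some $d$.
Integrating by parts $N$ times with $Y$, we obtain for a test function $\psi$
\[
|\langle u,\tilde\varphi\,e_q\psi\rangle|\leq\mathrm{const}\,(1+|q|)^{d-N}\Vert\psi\Vert_{C^{d+N}} .
\]
The constant is locally uniform in $s$, and is controlled by finitely many of the norms of the $u_a$. For $N=d+l+1$ the bound is integrable in $q$. The total
derivative $\partial=\sum_a\partial_{(a)}$ annihilates $e_q$. So the same $N$ serves for every $\partial^{N'}(\tilde\varphi\,e_qu)$, and the integral lies in $\D$.
Dominated convergence gives the continuity statements.

For $e=2$, pair with $u_2$ only, and integrate by parts with $\partial_{(2)}$. This gives rapid decay in $q$, while each derivative in the first group costs one
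power of $|q|$. Hence the integral converges in $C^\infty$. The argument is symmetric in the two groups. \QED

\pf{Proof of Lemma 6} Put ${\sf x}=\tau\ve t_{12}$ and ${\sf y}=\tau\ve t_{20}$. In the KZ equation $W'=({\sf x}/v+{\sf y}/(v-1))W$ substitute
$W=(1-v)^{\sf y}\tilde W$. It becomes
\be
\tilde W'=v^{-1}\bigl(e^{s\,\ad_{\sf y}}{\sf x}\bigr)\tilde W,\qquad s=-\log(1-v).\label{Heq}
\ee
The associator is the value at $v=1$ of the solution with $\tilde W\sim v^{\sf x}$ at $v=0$. Since ${\sf x}=O(\hbar)$, each order of this solution is a finite sum
of iterated integrals. We must show that they converge at $v=1$.

The elements $Y_b=X_b+\hbar T_{b,2}$ commute with ${\sf y}$. Using $[T^b,T_a]T_b=-hT_a$ we find
\[
[{\sf y},T_{a,2}]=T_{c,2}\,\beta^c_{\ a},\qquad
\beta=\frac{\tau}{2\pi\mi}\bigl(\ad_{T^b}Y_b+\hbar h\bigr).
\]
The entries of the matrix $\beta$ commute with ${\sf y}$, and so $e^{s\,\ad_{\sf y}}T_{a,2}=T_{c,2}(e^{s\beta})^c_{\ a}$. Modulo $\hbar$, $\beta$ is the matrix of
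functions $\beta_0=-\tau\,\ad_\mu/2\pi\mi$, whose eigenvalues have real parts in $(-1,1)$. Locally in $N$ and in $\tau$, the matrix $e^{s\beta_0}$ and all its
derivatives along $N$ are therefore $O(e^{\theta s})$ for some $\theta<1$. In the Dyson expansion of $e^{s\beta}$ the time variables add up to $s$. Hence each
$\hbar$-coefficient of $e^{s\beta}$ is a differential operator of bounded order whose coefficients obey the same estimate, with a slightly larger $\theta<1$. Thus
the coefficient in (\ref{Heq}) is $O((1-v)^{-\theta})$ at $v=1$, and the integrals converge. The proof is unchanged if other labels are merged with $1$, $2$ or $0$.

Locally in $N$, the result is holomorphic in $\tau$ on a convex open set containing $0$ and the given value. Its Taylor series at $\tau=0$ is the formal KZ
associator. The full twists of a finite dimensional module around a factor containing $0$ are entire in $\tau$, again by the Dyson expansion. Every relation
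between these operators that holds as a power series in $\tau$ therefore holds by analytic continuation.

Finally, (\ref{Heq}) gives $\Phi^\tau_{1,2,0}=1+\tau\ve\,\phi(-\beta_0)+O(\hbar^2)$, where
\[
\phi(b)=\int_0^1\bigl((1-v)^{-b}-1\bigr)\frac{dv}{v},\qquad\phi(b)-\phi(-b)=\frac1b-\pi\cot\pi b .
\]
Here $\phi(-\beta_0)$ is read as a tensor, and we used that $\ad_\mu$ changes sign when it is moved from one leg of $t$ to the other. The flip replaces $\beta_0$ by
$-\beta_0$. Substituting $b=\tau\,\ad_\mu/2\pi\mi$ gives (\ref{first}). \QED

\end{document}
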